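# Robustness of large-scale stochastic matrices to independent perturbations of all rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant probability vector of a stochastic matrix determines centrality scores, the limit of averaging algorithms, and the outcome of voter dynamics. On general slowly mixing networks, the available perturbation bounds require the perturbation to vanish, in size or in extent, as the network grows. We treat independent random perturbations of *all* rows, of a small fixed size $\sigma$. The network is only required to have comparable invariant weights, polynomial volume growth, and a Sobolev inequality of dimension $d>2$. No lattice structure, reversibility, or stationarity is assumed. We prove that, after a small deterministic correction of the nominal weights, each entry of the invariant vector has relative error $O(\sigma)$ in mean square, uniformly in the number $n$ of nodes. The consensus value has error $O(\sigma n^{1/d-1/2+o(1)})$. Examples show that the correction is needed even for unbiased errors, that the entrywise bound fails in dimension two, and that the consensus exponent is optimal. The proof combines level-set estimates for Green functions with a concentration inequality for a penalized path entropy. Applications to averaging, the voter model, and localized perturbations are given, together with a companion result for expanders.

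## I. Introduction

Suppose that every row of a large irreducible stochastic matrix $P$ is affected by a small random error, independently of the other rows. Does the invariant probability vector
$$\pi=\pi P$$
survive, if the errors do not shrink as the network grows?

This is the ordinary situation in a large system. Every sensor in an averaging network applies slightly inaccurate weights. A fixed fraction of the links is degraded. Every agent in a social network trusts some neighbors a little more than the model says. In each case the long-run outcome is governed by the invariant vector $\tilde\pi$ of a perturbed matrix $\tilde P$. This matrix is typically not reversible, and $\tilde\pi$ has no usable formula.

General perturbation theory does not answer the question. Condition-number bounds [2] deteriorate with the mixing time, and entrywise bounds [3] deteriorate exponentially with the number of perturbed rows. Como and Fagnani [1] control perturbations of a set $\mathcal W$ of rows when the mixing time is small compared with the entrance time on $\mathcal W$. On a toroidal grid of dimension at least three, they cover a cube of $O(\log n)$ nodes. They leave open the treatment of scattered sets and tree-like graphs, bounds on the ratios $\tilde\pi_x/\pi_x$, and the decay of a perturbation with distance. Gaitonde and Mossel [4] recover $\pi$ from a corrupted matrix when the corrupted mass is small relative to the spectral gap.

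Our main result (Theorem 8) states that, for all $\sigma$ below a threshold independent of $n$,
$$\mathbb E\tilde\pi=\pi,\qquad \max_{x}\ \mathbb E\Big(\frac{\tilde\pi_x}{\pi_x}-1\Big)^2\le C\sigma^2,\qquad \mathbb E\|\tilde\pi-\pi\|\le C\sigma . \tag{1}$$
The setting depends on three parameters $\kappa\ge2$, $d>2$, $D\ge1$, and is as follows.

- $P$ is an irreducible stochastic matrix on a set $\mathcal V$ of $n$ nodes. Distances and balls $B(x,r)$ refer to the graph joining $x$ and $y$ when $P_{xy}+P_{yx}>0$. For all $x\in\mathcal V$, $r\ge1$ and $f\in\mathbb R^{\mathcal V}$,
$$\kappa^{-1}\le n\pi_x\le\kappa,\qquad |B(x,r)|\le\kappa r^D, \tag{2}$$
$$\|f-\bar f\|_q^2\le\kappa\,\mathcal E(f),\qquad \mathcal E(f):=\sum_{x,y}P_{xy}(f_y-f_x)^2,\qquad q:=\frac{2d}{d-2}. \tag{3}$$
Here $\bar f$ is the arithmetic mean of $f$.

- The errors are independent random vectors $\xi_x\in[\kappa^{-1},\kappa]^{\mathcal V}$, one for each row, with
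$$\mathbb E\|\xi_x-\mathbf 1\|_\infty^2\le\sigma^2. \tag{4}$$
Their laws may differ from node to node and need not have mean $\mathbf 1$.

- $\tilde\pi$ is the invariant probability vector of
$$\tilde P_{xy}=\frac{A_{xy}\xi_{xy}}{\sum_zA_{xz}\xi_{xz}}, \tag{5}$$
where $A$ is a deterministic stochastic matrix of *nominal weights*. It depends on $P$ and on the law of the errors, but not on their realization. It is within relative error $O(\sigma)$ of $P$, and within $O(\sigma^2)$ if the errors have mean $\mathbf 1$.

For bounded degrees and edge weights bounded below, (3) follows from the isoperimetric inequality $|\partial S|\ge c|S|^{1-1/d}$ for $|S|\le n/2$; see [20]. The class therefore contains boxes and tori of dimension at least three. It also contains all irregular bounded-degree networks uniformly quasi-isometric to them, with arbitrary symmetric or balanced weights bounded above and below. Condition (4) allows small errors everywhere. It also allows errors of order one that occur at each node with probability of order $\sigma^2$.

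The closest earlier work concerns random walks in random environments. Bricmont and Kupiainen [6] and Sznitman and Zeitouni [7] proved diffusive behavior at weak disorder in dimension $d\ge3$, by renormalization, under an isotropy assumption. Fehrman [8] constructed the invariant density in the setting of [7]. Invariant densities are also known for balanced [12], Dirichlet [9], and ballistic [10], [11] environments. All these results concern stationary environments on $\mathbb Z^d$ or $\mathbb R^d$. For dense random matrices, see [5].

The novelty of (1) is that it holds on networks with no symmetry. On such a network there is in general no scaling limit to compare with. Moreover, the errors generate a position-dependent drift of order $\sigma^2$, which can destroy $\pi$ completely (Example 2). The theorem shows that this deterministic effect is the only obstruction. We do not prove a central limit theorem for the chain.

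The proof shows that a bound on one high moment of $n\tilde\pi_x$ and its inverse implies a bound on all such moments. A continuity argument then closes the estimate. Several ingredients are borrowed. The level-set estimates follow De Giorgi and Stampacchia. Combining variance inequalities with Green function bounds is the method of Gloria and Otto [14]. The matrix $A$ is chosen so that a stationary version of Kalikow's auxiliary chain [13] equals $P$. Lemma 4 is inspired by Talagrand's one-sided concentration arguments [15] and their use for directed polymers [16]. The penalization of occupation times in that lemma is what allows us to reach every $d>2$.

Section II formalizes two applications. Section III proves Theorem 8 and discusses its sharpness. Section IV returns to the applications and treats localized perturbations and expanders.

We end this section with notation. Norms $\|\cdot\|_s$ are taken with respect to counting measure, $\|\tilde\pi-\pi\|$ is the total variation distance, and $e_o$ is the indicator of the node $o$. Constants $C,c>0$ depend only on $\kappa,d,D$. The symbol $\lesssim$ hides a constant that may also depend on the exponent $\delta$ introduced below and on parameters declared fixed. No constant depends on $n$, on the law of the errors, or on the scales $r$ and $\mu$. We put
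$$\beta:=1-\frac2d=\frac2q,\qquad a:=\frac\beta8,\qquad b:=\frac{2(D+1)}a,\qquad b':=\frac b{b-1}.$$

## II. Two motivating applications

### A. Distributed averaging with inaccurate weights

Sensors hold measurements $y\in\mathbb R^{\mathcal V}$ and iterate $x(t+1)=Px(t)$ from $x(0)=y$. If $P$ is doubly stochastic and aperiodic, all states converge to the average $\bar y$.

Suppose that node $x$ is programmed with weights $A_{xy}$, that the link from $y$ has an unknown static gain $\xi_{xy}$, and that $x$ normalizes the weights it actually applies. The network then runs the matrix (5) and converges to $\tilde\pi y$. A designer knows the statistics of the gains but not their values. The designer would like to choose $A$ so that $\tilde\pi y-\bar y$ is small for every given $y$.

### B. Voter model with heterogeneous trust

Agents hold opinions in $\{0,1\}$. At each step a uniformly chosen agent $x$ copies agent $y$ with probability $\tilde P_{xy}$. Given $\tilde P$, the $\tilde\pi$-weighted mean opinion is a martingale. Hence opinion $1$ prevails with probability $\tilde\pi(\mathcal U)$, where $\mathcal U$ is the set of its initial supporters.

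Thus $\tilde\pi_x$ measures the social power of $x$. One would like to know whether small idiosyncratic differences in trust can accumulate into large differences in power.

## III. Perturbation results

We use three standard inequalities. Let $Z$ be a bounded function of finitely many independent variables. Let $Z_i$ be its infimum over the $i$-th variable, and put $\mathcal D:=\sum_i(Z-Z_i)^2$.

- **(I1)** (Efron–Stein.) $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i')^2$ whenever each $Z'_i$ does not depend on the $i$-th variable.
- **(I2)** [17, Theorem 2] For $j\ge2$, $\ \|(Z-\mathbb EZ)_+\|_{L^j}^2\le3j\,\|\mathcal D\|_{L^{j/2}}$.
- **(I3)** [18, Theorem 1] If $Z\ge0$ and $\mathcal D\le\lambda Z+\lambda'$, then for $s>0$
$$\mathbb P(Z\ge\mathbb EZ+s)\le\exp\Big(-\frac{s^2}{2(\lambda\mathbb EZ+\lambda')+\lambda s}\Big).$$

### A. Deterministic estimates

Put $\Lambda:=2\kappa^4$. Call a stochastic matrix $Q$ *admissible* if $\Lambda^{-1}P\le Q\le\Lambda P$ entrywise. Let $h$ be $n$ times its invariant probability vector, and write
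$$h(f):=\sum_xh_xf_x,\qquad \Gamma(f)_x:=\sum_yQ_{xy}(f_y-f_x)^2 .$$
Let $\Delta_z(f)$ be the supremum of $|h'(f)-h(f)|$ over admissible $Q'$ that differ from $Q$ only in row $z$.

**Lemma 1.** *Let admissible $Q,Q'$ differ only in row $z$, with maximal relative difference $\theta$ of their entries. Then $|\log(h'_x/h_x)|\le C\theta$ for all $x$. If $(I-Q)u=f-h(f)\mathbf 1/n$, then*
$$h'(f)-h(f)=h'_z\,\big((Q'-Q)u\big)_z,\qquad \Delta_z(f)^2\le Ch_z^2\,\Gamma(u)_z. \tag{6}$$

*Proof.* By the Markov chain tree theorem, $h_x$ is proportional to a sum of products of entries of $Q$, indexed by the spanning trees directed towards $x$. Each product contains at most one entry of row $z$. This gives the first claim.

The identity in (6) follows by applying $h'(I-Q)=h'(Q'-Q)$ to $u$. The inequality follows from $((Q'-Q)u)_z=\sum_y(Q'_{zy}-Q_{zy})(u_y-u_z)$ and Cauchy–Schwarz. ∎

Fix $\delta\in(0,a]$ and a base node $o$. Put $\langle z\rangle=\langle z\rangle_o:=1+\operatorname{dist}(o,z)$, so that $\langle z\rangle\le n$. Define
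$$X_z:=\max\{h_z,1/h_z\},\qquad K=K_o:=\max_zX_z\langle z\rangle^{-\delta}.$$
Define $\hat X_z:=\min\{X_z,n\}$, and define $\hat K$ like $K$ with $\hat X$ in place of $X$. Note that
$$\hat K\ne K\ \Longrightarrow\ \hat K\ge n^{1-\delta}. \tag{7}$$

For $\mu\in(0,1/2]$, consider the chain that at each step stops with probability $\mu$, and otherwise moves according to $Q$. Its Green function and the law of its final position are
$$G:=\sum_{t\ge0}(1-\mu)^tQ^t,\qquad R:=\mu G .$$
They satisfy $hR=h$. We put $\mu_*:=n^{\beta/2-1}$.

Two consequences of (3) will be used repeatedly. Hölder's inequality gives
$$\|f-\bar f\|_2^2\le\kappa n^{1-\beta}\mathcal E(f). \tag{8}$$
If $f$ vanishes on at least half of the nodes, then $\|f\|_q\le3\|f-\bar f\|_q$. Hence in that case
$$\|f\|_q^2\le C\max_{x:\,\Gamma(f)_x>0}h_x^{-1}\ \sum_xh_x\Gamma(f)_x. \tag{9}$$

We also need an energy inequality. Let $S$ be either $Q$ or its time reversal $Q^*_{xy}:=h_yQ_{yx}/h_x$. For nondecreasing $1$-Lipschitz $\psi$,
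$$\sum_xh_x\Gamma(\psi\circ g)_x\le2\sum_xh_x\,\psi(g_x)\,((I-S)g)_x . \tag{10}$$
Indeed, a primitive $\Phi$ of $\psi$ satisfies $\Phi(t)-\Phi(s)-\psi(s)(t-s)\ge\frac12(\psi(t)-\psi(s))^2$. Take $s=g_x$ and $t=g_y$, sum against $h_xS_{xy}$, and use $hS=h$. The left side of (10) is unchanged by time reversal.

**Lemma 2.** *Let $g^o$ be a solution of $(I-Q)g=e_o/h_o-\mathbf 1/n$ having $0$ as a median. Then*
$$|g^o_z|\le CK^2\langle z\rangle^{-2a},\qquad h_z|g_z^o|\le CK^3\langle z\rangle^{-a}. \tag{11}$$
*Moreover, for $\mu\in[\mu_*,1/2]$,*
$$G_{oz}+h_zG_{zo}/h_o\le CK^2\langle z\rangle^{-a}. \tag{12}$$

*Proof.* Suppose that $(I-S)g<e_o/h_o$ entrywise and that $s_0$ is a median of $g$. We claim that
$$g_z-s_0\le CK\langle z\rangle^{-2a}\qquad\text{for all }z. \tag{13}$$
We may take $s_0=0$. Let $z$ maximize $\langle z\rangle^{2a}g_z$, put $r:=\langle z\rangle$, and suppose that $s:=g_z>0$. Put $f:=\min\{(g-s/2)_+,\,s/2\}$.

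The function $f$ vanishes on at least half of the nodes. By the choice of $z$, it is supported in $B(o,Cr)$. Every node other than $o$ has a neighbor where $g$ is strictly larger. So $g$ increases along some path from $z$ to $o$, and $f=s/2$ on at least $r$ nodes. Now (9) and (10) give
$$s^2r^\beta\le4\|f\|_q^2\le CKr^\delta s .$$
Since $2a+\delta\le\beta$, this proves (13).

Applied to $g^o$, (13) bounds the positive part. For $f:=\min\{g^o,0\}$, (10) gives
$$\sum_xh_x\Gamma(f)_x\le\frac2n\sum_xh_x|f_x|\le2Kn^{\delta-\beta/2}\|f\|_q .$$
By (9), $\|f\|_\infty\le CK^2n^{2\delta-\beta/2}\le CK^2n^{-2a}$. This proves (11).

For (12), take $g_z=G_{zo}/h_o$ with $S=Q$, or $g_z=G_{oz}/h_z$ with $S=Q^*$. In both cases $g>0$, $(I-S)g=e_o/h_o-\mu Sg$, and $h(g)=1/\mu$. Hence the median is at most $2Kn^\delta/(\mu n)\le2Kn^{-2a}$. Apply (13) and multiply by $h_z\le K\langle z\rangle^\delta$. ∎

**Lemma 3.** *If $f$ is supported in $B(o,r)$ with $r\ge1$, then*
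$$\sum_z\Delta_z(f)^2\lesssim\hat K^6r^{C\delta}\|f\|_{b'}^2 .$$

*Proof.* If $\hat K\ne K$, use (7) and the trivial bound $\Delta_z(f)\le2n\|f\|_\infty$. Otherwise, put $H:=K(2r)^\delta$. This bounds $X_y$ and $K_y$ for all $y\in B(o,r)$.

The function $u:=\sum_yf_yh_yg^y$ solves the equation in Lemma 1. By (11),
$$h_z|u_z|\le CH^4\sum_y|f_y|\langle z\rangle_y^{-a},\qquad |u_z|\le CH^3\|f\|_1\big(r/\langle z\rangle\big)^{2a}.$$
By (2), the rows and columns of the kernel $\langle z\rangle_y^{-a}$ are bounded in $\ell^{b/2}$. Young's inequality therefore gives $\|hu\|_b\le CH^4\|f\|_{b'}$, where $hu$ is the entrywise product. Also $\|(I-Q)u\|_{b'}\le2H\|f\|_{b'}$. So (10), with $\psi$ the identity, yields
$$\sum_zh_z\Gamma(u)_z\le CH^5\|f\|_{b'}^2 .$$

Next fix $\rho\ge1$. On the set $\{\langle z\rangle\ge\rho\}$ and its neighbors, $|u|\le s:=CH^3\|f\|_1(r/\rho)^{2a}$. Apply (10) with $\psi$ the truncation to $[-s,s]$. This gives
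$$\sum_{\langle z\rangle\ge\rho}h_z\Gamma(u)_z\le4sH\|f\|_1\le CH^4r^C\rho^{-2a}\|f\|_{b'}^2 .$$
Take the geometric mean of the last two bounds, with weight $\delta/a$ on the second. The same sum is then at most $CH^5r^{C\delta}\rho^{-2\delta}\|f\|_{b'}^2$.

On the shell $\rho\le\langle z\rangle<2\rho$ we have $h_z\le K(2\rho)^\delta$. Summing over dyadic $\rho$ and using (6) proves the claim. ∎

### B. Exclusion of traps

Lemma 3 and (I2) bound a moment of $h$ in terms of a higher one, which does not close an induction. The next lemma supplies the missing gain. It turns information that holds with probability $1/2$ into a strong tail bound.

Consider a chain on a finite set $U$ with two additional absorbing states, *success* and *failure*. Its initial law on $U$ is deterministic. Its rows $S_z$, $z\in U$, are independent random vectors. Any two possible values of a row are within a factor $\Lambda^2$ of each other entrywise. The probability of absorption at each step is bounded below by a positive number.

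Let $\mathsf P$ be the law of the path given the rows, $Y:=\mathsf P(\text{success})$, and $L_z$ the number of visits to $z$. Given $M\ge0$ and $w\in(0,\infty)^U$, an *$(M,w)$-certificate* is a law $\nu$ on successful paths such that
$$\mathrm{KL}(\nu\,\|\,\mathsf P)\le M,\qquad \mathsf E_\nu L_z\le w_z\quad\text{for all }z\in U,$$
where $\mathrm{KL}$ denotes relative entropy.

**Lemma 4.** *Let $M,w$ be deterministic, and suppose that an $(M,w)$-certificate exists with probability at least $1/2$. Let $\varepsilon>0$, $t\ge1$, and $J:=|\{z:w_z>\varepsilon\}|$. Then, with probability at least $1-e^{-t}$,*
$$-\log Y\le M+C\sqrt{(J+\varepsilon M)t}+C\varepsilon t .$$

*Proof.* For $v\in[0,\infty)^U$, put $Y_v:=\mathsf E[e^{-v\cdot L};\text{success}]$, and define
$$F:=\sup_v\{-\log Y_v-2v\cdot w\}\ \ge\ -\log Y\ \ge\ 0 .$$
If a certificate exists, Jensen's inequality gives $-\log Y_v\le M+v\cdot w$. Hence $\mathbb P(F\le M)\ge1/2$.

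A certificate for one realization has finite expected length, so its relative entropy is bounded over all realizations. Thus $-\log Y_v-2v\cdot w\le\text{const}-v\cdot w$ always. It follows that $F$ is bounded and that the supremum is attained.

Fix a maximizer $v$. Let $\nu^*$ be the law proportional to $e^{-v\cdot L}\mathbf 1_{\rm success}\mathsf P$, and put $m_z:=\mathsf E_{\nu^*}L_z$. The optimality conditions say that $m_z\le2w_z$, with equality if $v_z>0$. Therefore
$$\mathrm{KL}(\nu^*\|\mathsf P)=-\log Y_v-v\cdot m=F .$$
Let $u_x$ be the value of $Y_v$ for the chain started at $x$, with $u=1$ at success and $u=0$ at failure. Then $u_x=e^{-v_x}S_x\cdot u$. The law $\nu^*$ is Markov, with rows $S^*_{xy}=S_{xy}u_y/(S_x\cdot u)$. The chain rule for relative entropy gives
$$\sum_{z:\,m_z>0}m_z\,\mathrm{KL}(S_z^*\|S_z)\le F. \tag{14}$$

Now replace $S_z$ by another possible value $S_z'$, keeping $v$ fixed. Decomposing paths at their first visit to $z$, write
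$$Y_v=Y^0+p\,u_z,\qquad u_y=u^0_y+\phi_yu_z .$$
Here $Y^0,p,u^0\ge0$ and $\phi\in[0,1]$ do not depend on row $z$. Put $\mathcal G:=1/\big(S_z\cdot(\mathbf 1-e^{-v_z}\phi)\big)$. Then
$$u_z=\mathcal Ge^{-v_z}S_z\cdot u^0,\qquad m_z=\frac{p\,\mathcal Gu_z}{Y_v},\qquad u'_z-u_z=\mathcal G'e^{-v_z}(S'_z-S_z)\cdot u .$$
Since $\mathcal G'\le\Lambda^2\mathcal G$, we get $Y'_v\le\Lambda^4Y_v$. If $m_z=0$, then $Y_v'=Y_v$. Otherwise,
$$|(S'_z-S_z)\cdot u|\le\Lambda^2\sum_yS_{zy}|u_y-S_z\cdot u|=\Lambda^2(S_z\cdot u)\,\|S^*_z-S_z\|_1 .$$
Since $v$ is also a competitor in the definition of $F'$, we conclude that
$$F-F'\le\log\frac{Y'_v}{Y_v}\le C\min\{1,\ m_z\|S_z^*-S_z\|_1\}.$$

Use the first bound at the $J$ nodes with $w_z>\varepsilon$. At the other nodes, use the second bound, Pinsker's inequality, $m_z\le2\varepsilon$, and (14). For $Z=F$ this gives $\mathcal D\le\lambda F+\lambda'$, with $\lambda=C\varepsilon$ and $\lambda'=CJ$.

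Put $s^2:=\lambda\mathbb EF+\lambda'$. By (I1) and Chebyshev's inequality, $\mathbb EF\le M+\sqrt2\,s$. Consequently $s^2\le2(\lambda M+\lambda'+\lambda^2)$. By (I3), $F\le\mathbb EF+s\sqrt{2t}+\lambda t$ with probability at least $1-e^{-t}$. The claim follows. ∎

In the next two lemmas, $Q$ is a random admissible matrix with independent rows. The disorder need not be weak.

**Lemma 5.** *Fix $K_0\ge1$ and $\ell\ge2$, and suppose that $\mathbb P(K_o\le K_0)\ge1/2$. For $\mu\in[\mu_*,1/2]$, put*
$$r:=\mu^{-2},\qquad B:=B(o,r),\qquad\eta_o:=\sum_{x\in B}R_{xo}.$$
*Then, with probability at least $1-3\mu^\ell$,*
$$\mu^{3\delta}\lesssim\eta_o\lesssim\mu^{-6\delta},\qquad G_{oo}\lesssim\mu^{-\delta}. \tag{15}$$

*Proof.* We apply Lemma 4 three times to the stopped chain, with $t=\ell\log(1/\mu)$. Each certificate is constructed on the event $\{K_o\le K_0\}$.

*Lower bound on $\eta_o$.* Start uniformly on $B$, and let success mean stopping at $o$. Then $Y=\eta_o/|B|$.

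Give each successful path from $x\in\mathcal V$ the weight $h_x/h_o$ times its probability. Since $hQ=h$, this defines a probability law under which the number of moves is geometric with parameter $\mu$. Its expected number of visits to $z$ is $h_zG_{zo}/h_o$. Condition this law on at most $r$ moves, an event of probability at least $1/2$. The paths then start in $B$. By (12), we obtain a certificate with
$$M=\log\big(2|B|K_0^2(2r)^\delta\big),\qquad w_z=CK_0^2\langle z\rangle^{-a}.$$
Here $M\lesssim\log(1/\mu)$, and $J$ is bounded in terms of $\varepsilon$ and $K_0$. Choose $\varepsilon$ small, depending only on the fixed parameters. The error term in Lemma 4 is then at most $\delta\log(1/\mu)$ plus a constant. Hence $\eta_o\gtrsim r^{-\delta}\mu^\delta=\mu^{3\delta}$.

*Bound on $G_{oo}$.* Start at $o$, let a return to $o$ be failure, and let stopping be success. Then $Y=1/G_{oo}$. By (12), the law conditioned on success is a certificate with $M=\log(CK_0^2)$ and $w_z=CK_0^4\langle z\rangle^{-a}$. As above, $G_{oo}\lesssim\mu^{-\delta}$.

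*Upper bound on $\eta_o$.* Put $B':=B\setminus\{o\}$, and let $\Sigma$ be the sum over $x\in B'$ of the probability of visiting $o$ from $x$. Then $\eta_o=\mu G_{oo}(1+\Sigma)$.

On $\{K_o\le K_0\}$ we have $\sum_{x\in B}G_{xz}\le W$ for all $z$, for a deterministic $W\lesssim\mu^{-1-4\delta}$. For $z\in B(o,2r)$, this follows from $h_x\ge1/(K_0(2r)^\delta)$ on $B$ and $hG=h/\mu$. For the other $z$, the sum is at most $|B|(1-\mu)^r/\mu\le C$. In particular, $\Sigma\le W$ on this event.

If $|B'|\le2W$, then $\Sigma\le2W$ for every realization. Otherwise, start uniformly on $B'$, let a visit to $o$ be failure, and let stopping be success. Then $Y=1-\Sigma/|B'|$. The law conditioned on success is a certificate with $M=w_z=2W/|B'|$. Take $\varepsilon$ equal to this number, so that $J=0$. Lemma 4 gives $\Sigma/|B'|\le-\log Y\le C\varepsilon t$.

In both cases $\Sigma\lesssim\mu^{-1-5\delta}$, which completes the proof. ∎

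**Lemma 6.** *There is $k_0=k_0(\kappa,d,D)\ge6$ with the following property. Fix $k\ge k_0$ and $\Theta\ge1$. If $\max_z\mathbb E\hat X_z^k\le\Theta$, then $\max_z\mathbb E\hat X_z^{2k}\lesssim1$.*

*Proof.* Take $\delta:=(D+1)/k$. Below, $k_0$ is chosen so that $\delta$ is small in terms of $\kappa,d,D$. For every base node,
$$\mathbb E\hat K^k\le\Theta\sum_z\langle z\rangle^{-D-1}\le C\Theta. \tag{16}$$
The claim is trivial for bounded $n$, so assume that $n$ is large. By (7) and (16), Lemma 5 applies at every node, with $K_0\lesssim1$.

*Step 1: scales $\mu\ge\mu_*$.* Let $\mu,r,B$ be as in Lemma 5. Put
$$T:=r^\delta,\qquad\varphi_x:=\operatorname{dist}(h_x,[1/T,T]),\qquad N:=\|\varphi\mathbf 1_B\|_b .$$
Since $T\le n$ and $h_x\le n$, we have $\varphi_x\le\hat X_x\mathbf 1\{\hat X_x\ge T\}$. Thus $\mathbb EN\le|B|\Theta T^{1-k}\lesssim1$.

The quantity $N$ is a convex function of $h$, and it is $1$-Lipschitz for the norm of $\ell^b(B)$. It therefore has a subgradient $f$ supported in $B$, with $\|f\|_{b'}\le1$. Changing row $z$ decreases $N$ by at most $\Delta_z(f)$. So Lemma 3 gives $\mathcal D\lesssim\hat K^6r^{C\delta}$ for $Z=N$.

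By (I2) and (16), $\|N\|_{L^{k/3}}\lesssim\mu^{-C\delta}$. For small $\delta$, it follows that
$$\mathbb P\big(N>\mu^{-1/(2b)}\big)\lesssim\mu^{k/(12b)} .$$

Suppose that $N\le\mu^{-1/(2b)}$ and that (15) holds. Since $R_{xo}\le\mu G_{oo}$, Hölder's inequality gives
$$\sum_{x\in B}\varphi_xR_{xo}\le N\eta_o^{1/b'}(\mu G_{oo})^{1/b}\lesssim\mu^{1/(4b)} .$$
Paths with more than $r$ moves contribute at most $h_o/2$ to $(hR)_o=h_o$. Therefore
$$h_o/2\le\sum_{x\in B}h_xR_{xo}\le h_o .$$
Insert $1/T-\varphi_x\le h_x\le T+\varphi_x$. We get $\mu^{5\delta}\lesssim h_o\lesssim\mu^{-8\delta}$ whenever $\mu$ is below a constant. Thus, for some $C_1\lesssim1$,
$$\mathbb P\big(X_o>C_1\mu^{-8\delta}\big)\lesssim\mu^{k/(12b)},\qquad\mu\in[\mu_*,1/2]. \tag{17}$$
For $\mu$ bounded away from zero, (17) is trivial.

*Step 2: the whole network.* Take $\mu=\mu_*$ and put $\zeta_z:=\sum_xR_{xz}$. Then $0\le\zeta_z-\eta_z\le n(1-\mu)^r\le C$. Apply Lemma 5 with $\ell=6k+2$ at every node. Outside an event of probability at most $3n^{-3k}$, all $\zeta_z$ lie in $[1/H,H]$, for a deterministic $H\lesssim n^{6\delta}$. We work on this good event.

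Let $v$ be a row vector with zero sum, and put $\rho_z:=(vR)_z/\zeta_z$. We have $(vR)(I-(1-\mu)Q)=\mu v$ and $\zeta(I-(1-\mu)Q)=\mu\mathbf 1^{\top}$. Expanding the square in $\Gamma$ therefore gives
$$(1-\mu)\sum_z\zeta_z\Gamma(\rho)_z+\mu\sum_z(1+\zeta_z)\rho_z^2=2\mu\sum_zv_z(\rho_z-\bar\rho).$$
By (8), $\|\rho-\bar\rho\|_2\le CH\mu n^{1-\beta}\|v\|_2=CHn^{-\beta/2}\|v\|_2$. Since $\sum_z\zeta_z\rho_z=0$, we obtain
$$\|vR\|_2\le H\|\rho-\bar\rho\|_2\le n^{-\beta/4}\|v\|_2$$
for small $\delta$ and large $n$.

The vector $vR$ again has zero sum. Iterate $j:=\lceil12/\beta\rceil$ times, starting from $v=h-\mathbf 1^\top$. This gives $\|h-\mathbf 1^\top R^j\|_2\le2n^{-2}$. By positivity of $R$, the entries of $\mathbf 1^\top R^j$ lie in $[H^{-j},H^j]$. Hence, if $6j\delta<1$, there is $C_2\lesssim1$ such that
$$\mathbb P\big(X_o>C_2n^{6j\delta}\big)\le3n^{-3k}. \tag{18}$$

*Step 3: conclusion.* Write $n^{6j\delta}=\mu_*^{-\gamma\delta}$, where $\gamma\ge8$ depends only on $d$. For $1\le s\le C_2n^{6j\delta}$, (17) gives
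$$\mathbb P(X_o>s)\lesssim s^{-k/(12b\gamma\delta)} .$$
The exponent equals $k^2/(12b\gamma(D+1))$, which exceeds $3k$ if $k_0$ is large. For the remaining $s\le n$, use (18). Thus $\mathbb P(\hat X_o>s)\lesssim s^{-3k}$ for all $s\ge1$, which proves the claim. ∎

### C. Choice of the nominal weights and main result

Let $\mathcal A$ be the compact convex set of stochastic matrices $A$ with $\kappa^{-2}P\le A\le\kappa^2P$. For $t\in[0,1]$, put $\xi^t:=\mathbf 1+t(\xi-\mathbf 1)$. These errors again satisfy (4). For $(t,A)\in[0,1]\times\mathcal A$, the matrix $\tilde P$ defined by (5) with errors $\xi^t$ is admissible and has independent rows.

**Lemma 7.** *There is a connected set $\mathcal C\subseteq[0,1]\times\mathcal A$ that contains $(0,P)$ and projects onto $[0,1]$, on which $\mathbb E\tilde\pi=\pi$ and*
$$|A_{xy}-P_{xy}|\le C\big(\|\mathbb E\xi_x-\mathbf 1\|_\infty+\sigma^2\big)P_{xy}. \tag{19}$$

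*Proof.* Put
$$\omega_{xy}:=\mathbb E\Big[\frac{\tilde\pi_x\,\xi^t_{xy}}{\sum_zA_{xz}\xi^t_{xz}}\Big],\qquad \Phi(t,A)_{xy}:=\frac{P_{xy}/\omega_{xy}}{\sum_zP_{xz}/\omega_{xz}} .$$
Since $\omega_{xy}/\omega_{xz}\in[\kappa^{-2},\kappa^2]$, the continuous map $\Phi$ takes values in $\mathcal A$.

Browder's theorem [19] applies to any continuous map $\Phi:[0,1]\times\mathcal A\to\mathcal A$ with $\mathcal A$ compact, convex and finite-dimensional. It states that $\{(t,A):\Phi(t,A)=A\}$ has a connected component $\mathcal C$ projecting onto $[0,1]$. At $t=0$, the only fixed point is $P$.

At a fixed point, $\mathbb E[\tilde\pi_x\tilde P_{xy}]=A_{xy}\omega_{xy}=\lambda_xP_{xy}$ for some numbers $\lambda_x$. Summing over $y$ gives $\lambda=\mathbb E\tilde\pi$. Summing over $x$ gives $\lambda=\lambda P$. Hence $\mathbb E\tilde\pi=\pi$.

Finally, let $\pi^{(x)}$ be the invariant vector obtained by replacing $\xi_x$ with $\mathbf 1$. It is independent of $\xi_x$. By Lemma 1,
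$$\frac{\tilde\pi_x}{\sum_zA_{xz}\xi^t_{xz}}=\pi^{(x)}_x\big(1+O(\|\xi_x-\mathbf 1\|_\infty)\big),$$
and the two sides are comparable to $\pi^{(x)}_x$. Hence $\omega_{xy}/\omega_{xz}=1+O(\|\mathbb E\xi_x-\mathbf 1\|_\infty+\sigma^2)$, which gives (19). ∎

**Theorem 8.** *There is $\sigma_0=\sigma_0(\kappa,d,D)>0$ with the following property. Let $P$ satisfy (2) and (3), and let the errors satisfy (4) with $\sigma\le\sigma_0$. Then there is a deterministic $A\in\mathcal A$ satisfying (19) for which the invariant vector $\tilde\pi$ of (5) has mean $\pi$, and the following hold.*

1. *For every node $x$, $\ \mathbb E(\tilde\pi_x/\pi_x-1)^2\le C\sigma^2$. In particular, $\mathbb E\|\tilde\pi-\pi\|\le C\sigma$.*
2. *For fixed $\ell\ge1$ and $\varepsilon>0$, we have $\max_x\mathbb E(\tilde\pi_x/\pi_x)^\ell\lesssim1$ and*
$$\mathbb P\Big(\max_x\big|\log(\tilde\pi_x/\pi_x)\big|>\varepsilon\log n\Big)\lesssim n^{-\ell}.$$
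3. *For fixed $\varepsilon>0$ and every deterministic $y\in\mathbb R^{\mathcal V}$,*
$$\mathbb E(\tilde\pi y-\pi y)^2\lesssim\sigma^2\,n^{2/d-1+\varepsilon}\,\|y\|_\infty^2 .$$

*If a group acts transitively on $\mathcal V$ and preserves both $P$ and the law of $\xi$, one may take $A=P$.*

*Proof.* Throughout, $Q=\tilde P$. We first show that, for every $(t,A)\in[0,1]\times\mathcal A$ and every deterministic $f$,
$$\operatorname{Var}h(f)\le C\sigma^2\,\mathbb E\sum_z\Delta_z(f)^2. \tag{20}$$
Let $h^0$ correspond to the matrix $Q^0$ obtained by replacing row $z$ with $A_z$. Let $O_z$ be the oscillation of $h(f)$ as row $z$ ranges over all admissible values. Both $h^0$ and $O_z$ are independent of $\xi_z$, and $O_z\le2\Delta_z(f)$.

The maximal relative difference $\theta$ between $\tilde P_z$ and $A_z$ is at most $C\|\xi_z-\mathbf 1\|_\infty$. If $\theta>0$, the row $A_z+(\tilde P_z-A_z)/(2\theta)$ is admissible. Apply the identity (6), with base matrix $Q^0$, both to this row and to $\tilde P_z$. Comparing the results gives $|h(f)-h^0(f)|\le C\theta O_z$. Now (I1) and (4) yield (20).

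Take $k=k_0$. The function $\Xi(t,A):=\max_x\mathbb E\hat X_x^k$ is continuous, and $\Xi(0,P)\le\kappa^k$. Consider a point of $\mathcal C$ at which $\Xi\le3\kappa^k$. By (20), Lemma 3 with $f=e_x$, and (16),
$$\operatorname{Var}h_x\le C\sigma^2. \tag{21}$$
Since $\mathbb Eh_x=n\pi_x\in[\kappa^{-1},\kappa]$, Chebyshev's inequality gives $\mathbb P(X_x^k>\frac32\kappa^k)\le C\sigma^2$. By Lemma 6 and Cauchy–Schwarz,
$$\mathbb E\hat X_x^k\le\tfrac32\kappa^k+C\sigma\le2\kappa^k,$$
provided that $\sigma_0$ is small.

So $\Xi$ takes no value in $(2\kappa^k,3\kappa^k]$ on the connected set $\mathcal C$. It follows that $\Xi\le2\kappa^k$ on all of $\mathcal C$. Choose $A$ with $(1,A)\in\mathcal C$. In the transitive case, use the segment $[0,1]\times\{P\}$ in place of $\mathcal C$. There $\mathbb E\tilde\pi$ and $\pi$ are both uniform, by symmetry.

Item 1 is (21). Iterating Lemma 6 bounds every moment of $\hat X_x$. Together with $h_x\le n$ and a union bound, this gives item 2.

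For item 3, take $f=y/n$, so that $h(f)=\tilde\pi y$. Let $u$ be as in Lemma 1, and put $E:=\sum_zh_z\Gamma(u)_z$. On the event $\max_zX_z\le H:=n^{\varepsilon/4}$, (10) and (8) give
$$E\le4Hn^{-1/2}\|y\|_\infty\|u-\bar u\|_2\le CHn^{-1/2}\|y\|_\infty\big(n^{1-\beta}HE\big)^{1/2}.$$
Hence $\sum_z\Delta_z(f)^2\le CHE\le CH^4n^{-\beta}\|y\|_\infty^2$. The complementary event has probability $\lesssim n^{-2}$, and on it $\sum_z\Delta_z(f)^2\le4n\|y\|_\infty^2$. The claim follows from (20). ∎

The next two examples show that the dimension hypothesis, the exponent in item 3, and the correction of the weights cannot be dispensed with.

**Example 1.** Let $P$ be the simple random walk on $\mathbb Z_m^d$, with $m\ge3$. Put $\xi_{xy}=1+\sigma\chi_{xy}$, where the $\chi_{xy}$ are independent fair signs. Fix $m$, let $\sigma\to0$, and allow any $A\to P$. If $(I-P)u=f-\bar f$, then (6) gives
$$\operatorname{Var}h(f)=\frac{\sigma^2}{2d}\big(\|u\|_2^2-\|Pu\|_2^2\big)+o(\sigma^2).$$
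For $f=e_o$, the leading coefficient is
$$\frac1{2dn}\sum_{\lambda\ne1}\frac{1+\lambda}{1-\lambda},$$
where the sum runs over the eigenvalues of $P$. This is of order one for $d\ge3$ and of order $\log n$ for $d=2$. So item 1 has the right order in $\sigma$, and it is false for $d=2$.

For $f=y/n$ with $y_x=\cos(2\pi x_1/m)$, the coefficient is of order $n^{2/d-1}$. So the exponent in item 3 is optimal.

**Example 2.** Let $P$ be the lazy simple random walk on $\mathbb Z_m^d$, with $d\ge3$ and $m$ even. Let $|x_1|$ denote the distance from $x$ to the hyperplane $\{x_1=0\}$. For neighbors $x,y$, put $s_{xy}:=(|y_1|-|x_1|)/2$ if $0<|x_1|<m/2$, and $s_{xy}:=0$ otherwise. With independent fair signs $\chi_x$ and a small fixed $\varepsilon>0$, let
$$\xi_{xx}=1-\varepsilon\chi_x,\qquad\xi_{xy}=1+\varepsilon\chi_x(1+s_{xy}),$$
all other entries being $1$. Take $A=P$. The denominators in (5) equal $1$, so $\mathbb E\tilde P=P$.

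Changing $\chi_x$ from $-1$ to $1$ multiplies every off-diagonal entry of row $x$ by at least $1+\varepsilon$. Also $\tilde\pi_x\le1-c$, because neighboring nodes have comparable weights. The tree theorem then gives $\mathbb E[\tilde\pi_x\chi_x]\le-c\varepsilon\,\mathbb E\tilde\pi_x$.

For $f_x=|x_1|^2$ and $0<|x_1|<m/2$, a direct computation gives
$$((\tilde P-I)f)_x=\frac{1+\varepsilon\chi_x(1+|x_1|)}{2d}.$$
On the two remaining hyperplanes, the left side is at most $C-c|x_1|$. Taking expectations in $\tilde\pi(\tilde P-I)f=0$ yields
$$\sum_x|x_1|\,\mathbb E\tilde\pi_x\le C\varepsilon^{-2}.$$
Thus $\tilde\pi$ concentrates on a slab of bounded width, and $\mathbb E\|\tilde\pi-\pi\|\to1$ as $m\to\infty$. By Theorem 8, changing the nominal weights by $O(\varepsilon^2)$ restores $\mathbb E\|\tilde\pi-\pi\|\le C\varepsilon$ for all $m$. Second-order drifts of this kind are known for lattice environments [21].

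## IV. Back to the applications

### A. Averaging and voting (continued)

Consider a sensor network satisfying (2) and (3). By item 3 of Theorem 8, the nominal weights can be chosen once, from the statistics of the gains alone, so that for every $y$
$$\mathbb E\,|\tilde\pi y-\bar y|\lesssim\sigma\,n^{1/d-1/2+\varepsilon}\|y\|_\infty .$$
The computed average is thus asymptotically exact, although every weight carries an error of fixed size.

Little is lost in speed. On the typical event in item 2, the variances and Dirichlet forms of the two chains agree up to factors $Cn^\varepsilon$. Hence the Poincaré constant of $\tilde P$ is at most $Cn^{2\varepsilon}$ times that of $P$.

For the voter model with these nominal weights, item 3 says that the winning probability of any given initial coalition changes by $o(1)$. Item 2 says that, with high probability, no agent gains or loses more than a factor $n^{o(1)}$ in power.

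### B. Localized perturbations

An adversarial localized perturbation may be added to the random one. Its effect on each individual entry decays with distance.

**Proposition 9.** *In the setting of Theorem 8, fix a node $o$ and a nonempty set $\mathcal W\subseteq\mathcal V$. Let $\pi'$ range over the invariant vectors of all admissible matrices that agree with $\tilde P$ outside the rows in $\mathcal W$. Then*
$$\mathbb E\sup_{\pi'}\Big|\frac{\pi'_o}{\tilde\pi_o}-1\Big|\le C^{|\mathcal W|}\big(1+\operatorname{dist}(o,\mathcal W)\big)^{-a}.$$

*Proof.* Change the rows one at a time. By Lemma 1, each change multiplies $K_o$ and the entries of $h$ by factors in $[1/C,C]$. By (6) and (11), a change in row $z$ satisfies
$$|h'_o/h_o-1|=h'_z\,\big|((Q'-Q)g^o)_z\big|\le CK^3\langle z\rangle^{-a}.$$
So the supremum is at most $C^{|\mathcal W|}K^3(1+\operatorname{dist}(o,\mathcal W))^{-a}$, where $K$ refers to $\tilde P$. It is also at most $C^{|\mathcal W|}$. By (7), we may therefore replace $K$ with $\hat K$. Now apply (16). ∎

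### C. Networks with expansion

Expanders, such as random regular graphs, do not have polynomial growth. For them a simpler argument handles scattered sets of positive density. No correction is needed, and the perturbation may be chosen by an adversary.

**Proposition 10.** *Let $P$ be the lazy simple random walk on a connected graph with degrees at most $\kappa$. Suppose that $\|f-\bar f\|_2^2\le\kappa\mathcal E(f)$ for all $f$. Let $\mathcal W$ contain each node independently with probability $p\le p_0(\kappa)$. Then*
$$\mathbb E\sup_{\tilde P}\|\tilde\pi-\pi\|\le C\sqrt p ,$$
*where the supremum runs over all admissible $\tilde P$ that agree with $P$ outside the rows in $\mathcal W$, and $C$ depends only on $\kappa$.*

*Proof.* Put $\rho:=\tilde\pi/\pi$. Its values at neighboring nodes are within a constant factor of each other. By reversibility of $P$ and invariance of $\tilde\pi$, every $\psi$ satisfies
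$$\frac12\sum_{x,y}\pi_xP_{xy}(\rho_x-\rho_y)(\psi_x-\psi_y)=\sum_{x\in\mathcal W}\pi_x\rho_x\big((\tilde P-P)\psi\big)_x. \tag{22}$$

Let $S$ be a connected component of $\{\rho>t\}$, where $t\ge2\kappa$. Then $|S|\le n/2$. Let $S^+$ consist of $S$ and its neighbors. Take $\psi=(1-t/\rho)\mathbf 1_S$ and $f=\log(\rho/t)\mathbf 1_S$. Comparing edge by edge, the left side of (22) is at least $(ct/n)\mathcal E(f)$. The right side is at most
$$\frac{Ct}n\sum_{x\in\mathcal W\cap S^+}\sum_yP_{xy}|f_x-f_y| .$$
Cauchy–Schwarz gives $\mathcal E(f)\le C|\mathcal W\cap S^+|$. The same computation with $\psi=-1/\rho$ gives $\mathcal E(\log\rho)\le C|\mathcal W|$.

Since $f$ vanishes on at least half of the nodes, the Poincaré inequality yields a constant $C_3$ with
$$|S\cap\{\rho>2t\}|\le C_3|\mathcal W\cap S^+| .$$
Call a connected set $S$ *crowded* if the right side exceeds $|S|/32$. At most $C^s$ connected sets of size $s$ contain a given node, and each is crowded with probability at most $C^sp^{cs}$.

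Put $t_j:=2^{j+1}\kappa$, and suppose that $\rho_x>t_{2j}$. The components containing $x$ at the levels $t_0,\dots,t_{j-1}$ all have at least $cj$ nodes, because $\rho$ changes by a bounded factor along each edge. The nodes $x$ for which none of these components is crowded number at most $32^{-j}n$. Therefore
$$|\{\rho>t_{2j}\}|\le32^{-j}n+N_j ,$$
where $N_j$ counts the nodes lying in a crowded set of size at least $cj$. The number $N_j$ depends only on $\mathcal W$, and $\mathbb EN_j\le32^{-j}n$ if $p_0$ is small. Summing over $j$ with weights $16^j$ gives $\mathbb E\sup_{\tilde P}\|\rho\|_2^2\le Cn$.

Finally, $|\rho_x-\rho_y|\le(\rho_x+\rho_y)|\log\rho_x-\log\rho_y|$. Hence
$$\|\tilde\pi-\pi\|\le\frac12\sum_{x,y}\pi_x\pi_y|\rho_x-\rho_y|\le\frac Cn\|\rho\|_2\,\mathcal E(\log\rho)^{1/2}\le\frac Cn\|\rho\|_2|\mathcal W|^{1/2}.$$
Take the supremum, then the expectation, and apply Cauchy–Schwarz. ∎

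## V. Conclusion

On a network of polynomial growth and dimension greater than two, small independent errors in all rows have only one macroscopic effect on the invariant vector. That effect is deterministic, and a small change of the nominal weights cancels it. What remains are entrywise fluctuations of the same order as the errors, which average out in the consensus value. The following questions remain open.

- The matrix $A$ comes from a fixed point theorem. We do not know whether it is unique, or whether a distributed algorithm can compute it efficiently.
- Links may be weakened by a bounded factor but not deleted. Independent deletions at a fixed rate create absorbing nodes, so an extension would need a local repair rule.
- Theorem 8 uses polynomial growth, and Proposition 10 uses expansion. It is natural to ask whether the Sobolev inequality alone suffices on bounded-degree networks with comparable invariant weights.
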